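\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Re}{}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Esc}{\mathrm{Esc}}
\newcommand{\hT}{\hat\Theta}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Minimax Regret of Eigenvector and Bilinear Bandits\\ without Eigengaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an eigenvector bandit, a learner repeatedly chooses a unit vector $x$, receives $x^\top\Theta x$ plus Gaussian noise, and competes with the leading eigenvector of an unknown $d\times d$ matrix $\Theta$ of rank at most $r$. Beyond rank one and without an eigengap, the known $\sqrt T$ bounds on the regret over $T$ rounds range from $d\sqrt T$ to $d^{3/2}\sqrt T$. We prove that, up to a factor $\log^2T$, the minimax regret is
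\[
\min\Big\{T,\ d\sqrt T+\min\big\{(rd)^{1/3}T^{2/3},\ d^{3/4}\sqrt{rT}\big\}\Big\}.
\]
The same rate holds for bilinear bandits on unit spheres. Thus the rank has no effect until it reaches $\sqrt d$, and for unrestricted matrices and long horizons the rate is $d^{5/4}\sqrt T$. The strategy runs in polynomial time. It learns a coarse pilot estimate and de-biases its predictions with fresh observations, which turns the search for the eigenvector into a linear Gaussian process.
\end{abstract}

\section{Background and motivation}\label{sec:intro}
Let $\Theta\in\RR^{d\times d}$ be an unknown matrix with rank at most $r$ and operator norm $\|\Theta\|\le1$. In round $t=1,\dots,T$, a learner uses the past observations to choose unit vectors $x_t,x_t'\in\RR^d$ and observes
\begin{equation}\label{eq:model}
y_t=x_t^\top\Theta x_t'+\xi_t,
\end{equation}
where the $\xi_t$ are independent $\mathcal N(0,1)$ variables. This is trace regression with an adaptive rank-one design. The outcomes are also rewards, and performance is measured by the regret
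\[
\Reg_T=\sum_{t=1}^T\big(\|\Theta\|-x_t^\top\Theta x_t'\big).
\]
We call this the \emph{bilinear problem}. In the \emph{eigenvector problem}, $\Theta$ is symmetric, its largest eigenvalue equals $\|\Theta\|$, and the learner must take $x_t'=x_t$. Three lines of work lead to these problems.

\smallskip
{\it Bandit PCA.} Kot\l owski and Neu \cite{KN} introduced the version in which an adversary chooses a new matrix in each round. Up to logarithms, they proved an upper bound $d^{3/2}\sqrt T$ and a lower bound $d\sqrt T$. Blanchard, Ostrovskii and Saha \cite{BOS} recently showed that the adversarial rate for gain matrices of rank $r$ is $r\sqrt{dT}$. In (\ref{eq:model}) the gain matrix $\Theta+\xi_tI$ has full rank, so this theory gives $d^{3/2}\sqrt T$ whatever the rank of $\Theta$. It leaves the rate for a fixed matrix undetermined.

{\it Bandit phase retrieval and its extensions.} For $r=1$, Lattimore and Hao \cite{LH} proved that the rate is $d\sqrt T$ up to logarithms. Huang et al.\ \cite{Huang} treated higher ranks by noisy power and subspace iterations. Their $\sqrt T$ bound grows polynomially in the inverse relative eigengap, and their gap-free bounds grow at least like $T^{2/3}$.

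{\it Bilinear bandits.} Jun et al.\ \cite{Jun} obtained regret $d^{3/2}\sqrt{rT}$ under conditions on the singular values and conjectured that this order is optimal. Jang et al.\ \cite{Jang} improved it to $d^{3/2}\sqrt T$. Both results hold up to logarithms and for general action sets. We know of no better gap-free $\sqrt T$ bound on the spheres, even for $r=2$.

\smallskip
In this article we determine the minimax regret of both problems, up to logarithms, for all dimensions, ranks and horizons. Our starting point is an idea of Xia \cite{Xia}, who built confidence regions for singular subspaces in matrix regression. There, de-biasing a pilot estimator with a fresh sample acts as a \emph{re-randomization}: an error of unknown shape is replaced by nearly isotropic Gaussian noise. Since the effect of that noise is predictable, one can work at a precision much finer than its size, with no gaps among the signal singular values.

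We apply this principle in a metric determined by the pilot. To find an $\eps$-optimal action, we learn $\Theta$ only to a resolution of order $\eps\sqrt d$, and then run an iteration in which every prediction of the pilot is de-biased. The iterates carry an error far above $\eps$. Its law is explicit, and little of it falls on the $r$ directions that compete for the top. We use the principle of \cite{Xia} but none of its theorems.

Other ingredients also have precedents. Noisy matrix--vector products were analyzed in \cite{HP} and used for bandits in \cite{Huang}, and gap-free analyses of streaming PCA appear in \cite{AL}. Our metric has the form produced by the log-determinant regularizer of \cite{KN}, and our iteration is a preconditioned eigensolver in the sense of \cite{Kny}. The lower bound combines the posterior covariance argument for linear bandits \cite{RT} with the comparison of mutual and Fisher information by a logarithmic Sobolev inequality \cite{Aras}. Making exploration costly outside a hidden subspace is related to the construction of \cite{Raj} for convex bandits, where the exponent $5/4$ also occurs.

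Section~\ref{sec:overview} states the main result and Section~\ref{sec:method} describes the strategy. Sections~\ref{sec:theory} and~\ref{sec:lower} give the upper and lower bounds, and Section~\ref{sec:discussion} discusses their scope. All proofs are in Sections~\ref{sec:proofs} and~\ref{sec:additional}.

\section{Overview of main results}\label{sec:overview}
\subsection{Notations}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{\rm F}$ for the Frobenius norm, $\lambda_{\max}$ for the largest eigenvalue and $\preceq$ for the semidefinite order. For an orthogonal projector $P$, let $P^\perp=I-P$. The letters $c,C$ denote positive absolute constants, and $a\lesssim b$ means $a\le Cb$. Throughout, $\ell=\log T$.

Let $\mathcal B(d,r)$ be the set of $d\times d$ matrices with rank at most $r$ and norm at most one. Let $\mathcal S(d,r)$ consist of its symmetric members with $\lambda_{\max}(\Theta)=\|\Theta\|$, which include the positive semidefinite ones. The minimax regret $\inf\sup_\Theta\EE\,\Reg_T$ is denoted by $\mathfrak R_{\rm bil}$ for the bilinear problem on $\mathcal B(d,r)$, and by $\mathfrak R_{\rm eig}$ for the eigenvector problem on $\mathcal S(d,r)$. Strategies may be randomized and may depend on $d,r,T$.

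\subsection{The minimax regret}
Define
\[
\psi=d\sqrt T+\min\big\{(rd)^{1/3}T^{2/3},\ d^{3/4}\sqrt{rT}\big\}.
\]
\begin{theorem}\label{thm:main}
For all $d\ge3$, $1\le r\le d$ and $T\ge2$, both $\mathfrak R=\mathfrak R_{\rm eig}$ and $\mathfrak R=\mathfrak R_{\rm bil}$ satisfy
\[
c\min\{T,\psi\}\le\mathfrak R\le C\min\{T,\psi\}\log^2T.
\]
\end{theorem}
The regret is linear for $T\le d^2$. For longer horizons, the rate is $d\sqrt T$ whenever $r\le\sqrt d$. When $r>\sqrt d$, there are three regimes:
\[
\begin{array}{c|ccc}
\text{horizon}& d^2\le T\le d^4/r^2& d^4/r^2\le T\le rd^{5/2}& T\ge rd^{5/2}\\ \hline
\text{rate}& d\sqrt T&(rd)^{1/3}T^{2/3}& d^{3/4}\sqrt{rT}
\end{array}
\]
\begin{remark}
For any symmetric $\Theta$ with $\|\Theta\|\le1$, the matrix $(\Theta+I)/2$ lies in $\mathcal S(d,d)$, and its observations can be simulated from those of $\Theta$. Hence stochastic bandit PCA with no structural assumption has rate $d^{5/4}\sqrt T$ for $T\ge d^{7/2}$. This lies strictly between the rank-one rate and the adversarial rate $d^{3/2}\sqrt T$ of \cite{BOS}.
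\end{remark}

\section{Methodology: de-biased products and Gaussian escape}\label{sec:method}
We consider the eigenvector problem, to which the bilinear problem reduces by dilation. Write $\lambda_1=\lambda_{\max}(\Theta)$ and $A=\lambda_1I-\Theta$. Playing a unit vector $x$ costs $x^\top Ax\in[0,2\lambda_1]$.

\subsection{Pilots and de-biased products}
A \emph{pilot} is a pair $(\hT,\Delta)$, where $\hT$ is symmetric of rank at most $r$ and $0<\Delta\le10$. It determines
\[
\hat\lambda=\lambda_{\max}(\hT),\qquad K=(\hat\lambda+\Delta)I-\hT\succeq\Delta I,\qquad R=K^{-1/2}(\Theta-\hT)K^{-1/2}.
\]
The learner knows $K$ but not $R$. The pilot is \emph{accurate} if $\|R\|\le1/10$.

Given $z\ne0$ and $s\in(0,1]$, we estimate the $i$-th coordinate of $Rz$ as follows. Put $u=K^{-1/2}e_i$ and $v=K^{-1/2}z$. Let $a=u/|u|$ and $b=\sigma v/|v|$, with the sign $\sigma$ chosen so that $\langle a,b\rangle\ge0$, and let $q=(a+b)/|a+b|$. Play each of $a,b,q$ exactly $n=\lceil5|u|^2|v|^2/s^2\rceil$ times. Let $\bar e_a,\bar e_b,\bar e_q$ be the three averages of the residuals $y_t-x_t^\top\hT x_t$. By polarization,
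\[
\tfrac12\sigma|u||v|\big(|a+b|^2\bar e_q-\bar e_a-\bar e_b\big)
\]
is Gaussian with mean $(Rz)_i$. Its variance is known and is at most $4.5|u|^2|v|^2/n\le s^2$. We add independent Gaussian noise to make the variance exactly $s^2$. Doing so for each $i$ yields $Rz+s\zeta$, where $\zeta\sim\mathcal N(0,I_d)$ is independent of the past. For $z=0$ we draw $s\zeta$ directly.

Now let $N=N_0\pm BRB$, where $N_0,B$ are known symmetric matrices and $\|B\|\le1$. Apply the procedure to $Bz$, multiply by $\pm B$, add the prediction $N_0z$, and add independent $\mathcal N(0,s^2(I-B^2))$ noise. The result has the form $Nz+s\zeta$. We call it a \emph{de-biased product} at level $s$.

\subsection{The escape procedure}
Fix $\gamma=1/500$. For $N$ as above, $\nu\in[1/T,1]$ and $1\le k\le d$, set
\[
H=\lceil20\ell/\nu\rceil,\qquad s^2=\frac{\gamma}{80\ell(d+kH)}.
\]
The procedure $\Esc(N,\nu,k)$ uses de-biased products to run
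\begin{equation}\label{eq:rec}
z_0=0,\qquad z_{j+1}=z_j+Nz_j+s\zeta_{j+1}.
\end{equation}
At the first $j\le H$ with $|z_j|\ge1$, it \emph{escapes} and returns $z_j/|z_j|$. If there is no such $j$, it reports no escape.

\subsection{Refining a pilot}
Let $\nu_0=1/1000$. Start with the subspace $\mathcal W=\{0\}$, and let $Q$ denote the projector onto $\mathcal W^\perp$. Run $\Esc(\pm QRQ-2\nu_0I,\nu_0,d)$ for both signs. If a run returns a vector $z$, enlarge $\mathcal W$ by one such $Qz$ and repeat.

When neither run escapes, let the columns of $W$ be an orthonormal basis of $\mathcal W$. Take de-biased products of $R$ with these columns at level $s=\nu_0/(2\sqrt d+\sqrt{12\ell})$. This gives $RW+sG$ for a standard Gaussian matrix $G$. Put $Y=(RW+sG)W^\top$, and let $\tilde R$ be the symmetric part of $Y+Y^\top Q$. The refined pilot is
\[
\hT'=K^{1/2}\big[K^{-1/2}\hT K^{-1/2}+\tilde R\big]_rK^{1/2},\qquad\Delta'=\Delta/2,
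\]
where $[\cdot]_r$ keeps the $r$ eigenvalues of largest absolute value.

\subsection{The strategy}\label{sec:strategy}
The strategy has one parameter $\eps\ge T^{-1/2}$ and halts when the horizon is reached. If an instruction cannot be carried out, it plays $e_1$ from then on.
\begin{enumerate}
\item \emph{Scale.} Start with the pilot $(0,10)$. While $\Delta\ge100\eps$ and $\Esc(R-I/40,1/40,d)$ does not escape, halve $\Delta$. If $\Delta<100\eps$ at the end, play $e_1$ in all remaining rounds. Otherwise record $\Delta_0=\Delta$.
\item \emph{Refinement.} While $\Delta>200\eps\sqrt d$, refine the pilot.
\item \emph{Location.} Put $\nu=\eps/(5\Delta)$ and
\[
N_\mu=\tfrac14K^{-1/2}(\Theta-\mu I)K^{-1/2}=\tfrac14K^{-1/2}(\hT-\mu I)K^{-1/2}+\tfrac14R.
\]
Start with $\mu_-=\max\{\Delta_0/40,\hat\lambda-\Delta/10\}$ and $\mu_+=\hat\lambda+\Delta/10$. While $\mu_+-\mu_->3\eps$, run $\Esc(N_\mu,\nu,r)$ at the midpoint $\mu$. Set $\mu_-=\mu$ if it escapes and $\mu_+=\mu+\eps$ otherwise.
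\item \emph{Extraction.} Set $\mu=\mu_--\eps$ and let $w_0$ be the output of $\Esc(N_\mu,\nu,r)$. Take $J=\lceil\gamma^{-1}\log(1/\nu)\rceil$ further steps
\[
w_{j+1}=w_j+N_\mu w_j+s'\zeta_{j+1},\qquad s'^2=c_1\nu/(d\ell^2),
\]
where $c_1$ is a small absolute constant. Play $K^{-1/2}w_J/|K^{-1/2}w_J|$ in all remaining rounds.
\end{enumerate}

\begin{remark}
Ignoring logarithms, Step 2 costs $rd^2/\Delta$, and Steps 3 and 4 cost $d^2/\eps+rd\Delta/\eps^2$. These balance at $\Delta\approx\eps\sqrt d$. Refining down to $\Delta\approx\eps$ and playing the top eigenvector of the pilot would give only the bound $d\sqrt{rT}$.
\end{remark}

\section{Theory: regret of the strategy}\label{sec:theory}
In this section $\Theta\in\mathcal S(d,r)$ and $T\ge\max\{d^2,T_0\}$, where $T_0$ is a large absolute constant. We let the exploration run to completion even if it exceeds the horizon, which can only increase its regret. Each probability is conditional on the history before the call in question.

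\begin{lemma}\label{lem:pilot}
An accurate pilot satisfies
\begin{equation}\label{eq:metric}
|\hat\lambda-\lambda_1|\le\Delta/10,\qquad \tfrac45K\preceq A+\Delta I\preceq\tfrac65K.
\end{equation}
For such a pilot, a de-biased product with $z$ at level $s$ incurs regret at most $C(1+|z|^2)d/(\Delta s^2)$.
\end{lemma}

The next lemma puts no condition on the spacing of the top $k$ eigenvalues.
\begin{lemma}\label{lem:escape}
Let the pilot be accurate. Let $N$ have eigenvalues $\frac12\ge\nu_1\ge\dots\ge\nu_d\ge-\frac12$ with orthonormal eigenvectors $v_i$, and suppose that $\nu_i\le-\gamma$ for $i>k$. Then $\Esc(N,\nu,k)$ incurs regret at most
\begin{equation}\label{eq:cost}
\frac{C\ell^2d}{\nu\Delta}\Big(d+\frac{k\ell}{\nu}\Big).
\end{equation}
With probability at least $1-T^{-6}$, both of the following hold.
\begin{itemize}
\item[(i)] If $\nu_1\ge\nu$, the procedure escapes.
\item[(ii)] If it escapes with output $z$, then $\nu_1>0$,
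\[
\sum_{i:\,\nu_i\le0}\langle z,v_i\rangle^2\le\frac14\qquad\text{and}\qquad\sum_{i\le k:\,\nu_i<0}|\nu_i|\langle z,v_i\rangle^2\le\nu.
\]
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:refine}
With probability at least $1-T^{-5}$, refining an accurate pilot yields an accurate pilot and incurs regret at most $C\ell^3rd^2/\Delta$.
\end{lemma}

\begin{theorem}\label{thm:upper}
The strategy of Section~\ref{sec:strategy} satisfies
\[
\EE\,\Reg_T\lesssim\eps T+\ell^4\Big(\frac{d^2}{\eps}+\min\Big\{\frac{rd}{\eps^2},\frac{rd^{3/2}}{\eps}\Big\}\Big).
\]
In particular, $\eps=\ell^2\psi/T$ gives $\EE\,\Reg_T\lesssim\ell^2\psi$.
\end{theorem}

\section{Lower bounds}\label{sec:lower}
We give the learner the larger action set of the bilinear problem and keep $\Theta$ in the smaller class $\mathcal S(d,r)$, so that one bound covers both problems. The first lemma shows that a hidden subspace can be learned only by playing outside it. By the \emph{data} we mean all actions and observations together with the learner's random seed.

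\begin{lemma}\label{lem:info}
Let $m\ge3$, let $P$ be a uniformly distributed projector of rank $k$ in $\RR^m$, and let $g$ be a random vector independent of $P$. Suppose that
\[
y_t=\Delta z_t^\top Pz_t'+h_t+\xi_t,
\]
where $z_t,z_t'$ are functions of the $t$-th action with norms at most one, and $h_t$ is a function of that action and $g$. Put
\[
s_t=\tfrac12\big(|P^\perp z_t|^2+|P^\perp z_t'|^2\big),\qquad S=\EE\sum_{t=1}^Ts_t.
\]
Then every orthogonal projector $\Pi$ determined by the data satisfies
\[
\Big|\EE\tr(\Pi P)-\frac km\EE\tr\Pi\Big|\le\frac{8\Delta\sqrt{kS}}{m-2}.
\]
\end{lemma}

For the hard instance, take $m=d-1$, $P$ as above, and an independent $g\sim\mathcal N(0,k^{-1}\eps^2I_m)$. Set
\begin{equation}\label{eq:hard}
\Theta=\begin{pmatrix}\Delta&g^\top\\ g&\Delta P\end{pmatrix}.
\end{equation}
A good action must point along $Pg$. The learner can locate $P$ at a cost of order $km^2/\Delta$, or measure $g$ in most of the $m$ directions at a cost of order $km\Delta/\eps^2$. The proof of the next theorem shows that one of these costs must be paid.

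\begin{theorem}\label{thm:lower}
Let $d\ge3$. Every strategy for the bilinear problem satisfies
\[
\sup_{\Theta\in\mathcal S(d,r)}\EE\,\Reg_T\ge c\min\{T,\psi\}.
\]
\end{theorem}

\section{Discussion}\label{sec:discussion}
The strategy needs only an upper bound on the rank. Run with $r=\lfloor\sqrt d\rfloor$, it is optimal up to logarithms for all smaller ranks at once. For $d_1\times d_2$ matrices, dilation gives the upper bound with $d=d_1+d_2$, which is sharp when $d_1$ and $d_2$ are comparable.

We have not determined the logarithmic factor, and we do not treat non-Gaussian noise or general action sets. The matrix (\ref{eq:hard}) has one small negative eigenvalue. For positive semidefinite matrices alone, our bounds therefore match when $r\le\sqrt d$ and, after a shift by the identity, when $r=d$. The ranks in between remain open for that subclass.

\section{Proofs}\label{sec:proofs}
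\subsection{Proof of Theorem~\ref{thm:upper}}
The strategy makes $O(\ell)$ calls covered by Lemmas~\ref{lem:escape} and~\ref{lem:refine}. We work on the event that their conclusions, and (\ref{eq:noise}) below, all hold. Its complement has probability $O(\ell T^{-5})$ and contributes $O(1)$ to the expected regret.

\paragraph{Step 1.} Here $R=\Theta/\Delta$, so the pilot is accurate exactly when $\lambda_1\le\Delta/10$. This holds at the start. If there is no escape, Lemma~\ref{lem:escape}(i) gives $\lambda_1<\Delta/20$, and halving $\Delta$ preserves accuracy. By (\ref{eq:cost}), each call costs $O(\ell^3d^2/\Delta)$, for a total of $O(\ell^3d^2/\eps)$.

If the loop ends with $\Delta<100\eps$, every action costs at most $2\lambda_1\le20\eps$ and the claim follows. Otherwise an escape occurred, and Lemma~\ref{lem:escape}(ii) gives
\begin{equation}\label{eq:scale}
\Delta_0/40<\lambda_1\le\Delta_0/10,\qquad\Delta_0\ge100\eps.
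\end{equation}

\paragraph{Step 2.} By Lemma~\ref{lem:refine} the final pilot is accurate, and its resolution satisfies
\begin{equation}\label{eq:Delta}
100\eps\le\Delta\le\min\{\Delta_0,200\eps\sqrt d\}.
\end{equation}
If any refinement occurs, then $\Delta>100\eps\sqrt d$ and $\eps\sqrt d<1$. The costs form a geometric series with sum $O(\ell^3rd^{3/2}/\eps)$, and in this case $rd^{3/2}/\eps\le rd/\eps^2$.

\paragraph{Step 3.} By (\ref{eq:Delta}), $1/T\le\nu\le1/500$. By (\ref{eq:metric}) and (\ref{eq:scale}), the initial interval $[\mu_-,\mu_+]$ contains $\lambda_1$ and has length at most $\Delta/5$. The later intervals are nested. Hence every $\mu$ used in Steps 3 and 4 satisfies
\[
|\mu-\lambda_1|\le\Delta/2,\qquad\mu\ge\Delta_0/40-\eps\ge\Delta_0/80.
\]
We check the hypotheses of Lemma~\ref{lem:escape} with $k=r$. Since $\Theta-\mu I=-A+(\lambda_1-\mu)I$, (\ref{eq:metric}) gives $\|N_\mu\|\le\frac14(\frac65+\frac12)<\frac12$. For a unit vector $x\in\ker\Theta$,
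\[
\frac{x^\top(\Theta-\mu I)x}{4x^\top Kx}\le-\frac{\mu}{5(\lambda_1+\Delta)}\le-\frac1{440}<-\gamma.
\]
As $\dim\ker\Theta\ge d-r$, at most $r$ eigenvalues of $N_\mu$ exceed $-\gamma$.

The sign of $\lambda_{\max}(N_\mu)$ is that of $\lambda_1-\mu$. When $\lambda_1\ge\mu$, we also have
\begin{equation}\label{eq:top}
\frac{\lambda_1-\mu}{5\Delta}\le\lambda_{\max}(N_\mu)\le\frac{\lambda_1-\mu}{4\Delta}.
\end{equation}
The left inequality holds because a unit leading eigenvector $x$ of $\Theta$ has $x^\top Kx\le5\Delta/4$. The right one follows from $K\succeq\Delta I$.

Thus an escape implies $\lambda_1>\mu$, and no escape implies $\lambda_1<\mu+\eps$. The interval always contains $\lambda_1$, and each call multiplies its length by at most $5/6$. There are $O(\ell)$ calls. By (\ref{eq:cost}) and (\ref{eq:Delta}), these calls and the one in Step 4 together cost at most a constant times
\[
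\frac{\ell^3d^2}{\eps}+\frac{\ell^4rd\Delta}{\eps^2}\lesssim\frac{\ell^3d^2}{\eps}+\ell^4\min\Big\{\frac{rd}{\eps^2},\frac{rd^{3/2}}{\eps}\Big\}.
\]

\paragraph{Step 4.} Now $\eps\le\lambda_1-\mu\le4\eps$. Write $N=N_\mu$. By (\ref{eq:top}), $\nu\le\lambda_{\max}(N)\le5\nu$, so the call escapes. Since $\nu\log(1/\nu)$ is bounded, $\|(I+N)^j\|\le e^{5\nu J}\le C$ for $j\le J$.

Decompose $w_j=(I+N)^jw_0+\eta_j$. The vector $\eta_j$ is centered Gaussian with covariance at most $CJs'^2I$, and $J\lesssim\ell$. If $c_1$ is small enough, a union bound over coordinates and steps gives, with probability at least $1-T^{-5}$,
\begin{equation}\label{eq:noise}
\max_{j\le J}|\eta_j|^2\le C\ell dJs'^2\le\nu.
\end{equation}
In particular $|w_j|\le C$. By Lemma~\ref{lem:pilot}, the $J$ products cost $O(Jd/(\Delta s'^2))=O(\ell^3d^2/\eps)$.

It remains to bound the cost of the final action. Let $\bar w=(I+N)^Jw_0$, and let $N_-\succeq0$ be the negative part of $N$. Components along positive eigenvalues do not shrink, and the other components do not grow. Lemma~\ref{lem:escape}(ii) therefore gives
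\[
|\bar w|\ge\sqrt3/2,\qquad\bar w^\top N_-\bar w\le\nu+\tfrac12(1-\gamma)^{2J}\le2\nu.
\]
With (\ref{eq:noise}), we obtain $|w_J|\ge0.8$ and
\[
w_J^\top Nw_J\ge-2\bar w^\top N_-\bar w-|\eta_J|^2\ge-5\nu.
\]
For $x=K^{-1/2}w_J$, this reads $x^\top(\Theta-\mu I)x\ge-20\nu$, so
\[
x^\top Ax\le4\eps|x|^2+20\nu.
\]
By (\ref{eq:metric}),
\[
0.64\le x^\top Kx\le\tfrac54\big((\Delta+4\eps)|x|^2+20\nu\big).
\]
Since $\nu\le1/500$ and $\eps\le\Delta/100$, this forces $|x|^2\ge1/(3\Delta)$. Each remaining round costs at most $4\eps+60\nu\Delta=16\eps$. Adding the costs of the four steps proves the first claim.

For the second claim, the definition of $\psi$ gives $d^2T/\psi\le\psi$ and $\min\{rdT^2/\psi^2,\,rd^{3/2}T/\psi\}\le\psi$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
\paragraph{The rank-one bound.} Take $\Theta=\Delta P$ with $m=d$, $k=1$ and $\Delta=\min\{1,d/\sqrt T\}$. Lemma~\ref{lem:info} applies with $z_t=x_t$ and $z_t'=x_t'$. Since $\langle Px_t,Px_t'\rangle\le1-s_t$, the Bayes regret is at least $\Delta S$.

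Suppose that $S\le T/6$. Then $\EE\,x_t^\top Px_t\ge2/3$ for some $t$. The lemma with $\Pi=x_tx_t^\top$ gives $8\Delta\sqrt S/(d-2)\ge1/3$, so $\Delta\sqrt S\ge d/72$. In all cases,
\begin{equation}\label{eq:rankone}
\Delta S\ge\min\Big\{\frac{\Delta T}6,\frac{d^2}{72^2\Delta}\Big\}\ge c\min\{T,d\sqrt T\}.
\end{equation}

\paragraph{The hidden subspace.} Let $c_0=10^{-5}$ and $m=d-1$. Suppose that $32\le k\le\min\{r-2,m/4\}$, that $\Delta\le1/2$, and that
\begin{equation}\label{eq:cond}
\eps^3T\le km\Delta,\qquad\eps T\Delta\le km^2,\qquad8\eps m\le c_0k\Delta.
\end{equation}
We claim that the worst-case regret over $\mathcal S(d,r)$ is at least $c_0\eps T/2$. Draw $\Theta$ from (\ref{eq:hard}). The last condition in (\ref{eq:cond}) says that
\begin{equation}\label{eq:g}
\EE|g|^2/\Delta\le c_0\eps/8.
\end{equation}
Write $x_t=(\alpha_t,z_t)$ and $x_t'=(\alpha_t',z_t')$ with scalar first coordinates, and put $u_t=\alpha_tz_t'+\alpha_t'z_t$. Then
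\[
x_t^\top\Theta x_t'=\Delta(\alpha_t\alpha_t'+z_t^\top Pz_t')+\langle g,u_t\rangle.
\]
The Cauchy--Schwarz inequality gives $|u_t|\le1$, $|P^\perp u_t|^2\le4s_t$ and $\alpha_t\alpha_t'+z_t^\top Pz_t'\le1-s_t$. Testing $\Theta$ on $(1,Pg/|Pg|)/\sqrt2$ shows that $\|\Theta\|\ge\Delta+|Pg|$. Since $2|g|\sqrt{s_t}\le\Delta s_t/2+2|g|^2/\Delta$, we conclude that
\begin{equation}\label{eq:inst}
\|\Theta\|-x_t^\top\Theta x_t'\ge\big(|Pg|-\langle Pg,u_t\rangle\big)+\frac{\Delta s_t}2-\frac{2|g|^2}\Delta.
\end{equation}
The term in parentheses is nonnegative.

Assume, for a contradiction, that the Bayes regret is at most $c_0\eps T$. By (\ref{eq:g}) and (\ref{eq:inst}),
\begin{equation}\label{eq:small}
S\le\frac{4c_0\eps T}{\Delta},\qquad\sum_{t=1}^T\EE\big(|Pg|-\langle Pg,u_t\rangle\big)\le2c_0\eps T.
\end{equation}
Given $P$, the observations are linear in $g$, and the rule that selects the actions depends only on earlier data. So given $P$ and all the data, $g$ is Gaussian with some mean $\hat g$ and covariance
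\[
\Sigma=(k\eps^{-2}I+D)^{-1},\qquad D=\sum_{t=1}^Tu_tu_t^\top.
\]
Let $\Pi$ be the spectral projector of $D$ onto the eigenvalues not exceeding $k/\eps^2$. It is determined by the data, and $\Sigma\succeq\eps^2\Pi/(2k)$.

By Cauchy interlacing, $D$ has at most $k+\eps^2k^{-1}\tr(P^\perp DP^\perp)$ eigenvalues above $k/\eps^2$. Using (\ref{eq:small}) and the first condition in (\ref{eq:cond}),
\[
\EE\tr\Pi\ge m-k-\frac{4\eps^2S}k\ge\frac{3m}4-16c_0m\ge\frac m2.
\]
The second condition gives $\Delta^2S\le4c_0km^2$. By Lemma~\ref{lem:info},
\[
\EE\tr(\Pi P)\ge\frac k2-\frac{16\sqrt{c_0}\,km}{m-2}\ge\frac k4.
\]
Therefore $\EE|P\hat g|^2=\eps^2-\EE\tr(P\Sigma)\le7\eps^2/8$, and for every $t$,
\[
\EE\langle Pg,u_t\rangle=\EE\langle P\hat g,u_t\rangle\le\eps\sqrt{7/8}\le15\eps/16.
\]
On the other hand, the Gaussian Poincar\'e inequality gives $\mathrm{Var}\,|Pg|\le\eps^2/k$, so $\EE|Pg|\ge\eps\sqrt{1-1/k}\ge31\eps/32$. The sum in (\ref{eq:small}) is then at least $\eps T/32$, a contradiction.

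So the Bayes regret exceeds $c_0\eps T$. On the event $|g|\le\Delta$, the matrix $\Theta$ belongs to $\mathcal S(d,r)$: its rank is at most $k+2$, its largest eigenvalue lies in $[\Delta,2\Delta]$, and its smallest eigenvalue is at least $-|g|$. On the complementary event, $\Reg_T\le2T\|\Theta\|\le4T|g|^2/\Delta$. By (\ref{eq:g}), that event contributes at most $c_0\eps T/2$. The claim follows.

\paragraph{Choice of parameters.} Let $C_1$ be a large absolute constant. If $r\le C_1\sqrt d$ or $T\le C_1d^4/r^2$, then $\psi\lesssim d\sqrt T$ and (\ref{eq:rankone}) proves the theorem. Otherwise, set
\[
k=\min\{r-2,\lfloor m/4\rfloor\},\quad\eps=\min\Big\{\Big(\frac{km}{2T}\Big)^{1/3},\ m^{3/4}\sqrt{\frac kT}\Big\},\quad\Delta=\min\Big\{\frac12,\ \eps\sqrt m\Big\}.
\]
Then $k\ge\max\{32,r/8\}$. From $\eps^3T\le km/2$ and $\eps^2T\le km^{3/2}$ we get the first two conditions in (\ref{eq:cond}). The third holds for large $C_1$, because
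\[
\frac{\eps m}{k\Delta}=\max\Big\{\frac{2\eps m}k,\frac{\sqrt m}k\Big\}\lesssim\Big(\frac{d^4}{r^2T}\Big)^{1/3}+\frac{\sqrt d}r\lesssim C_1^{-1/3}.
\]
Finally, $\eps T$ has the order of the second term of $\psi$. The claim and (\ref{eq:rankone}) together give the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Both lower bounds follow from Theorem~\ref{thm:lower}. For $T<\max\{4d^2,T_0\}$, the bound $\Reg_T\le2T$ gives the upper bounds. For larger $T$ we have $\psi\le2T$, and Theorem~\ref{thm:upper} bounds $\mathfrak R_{\rm eig}$.

For $\Theta\in\mathcal B(d,r)$, run the strategy on the dilation
\[
\begin{pmatrix}0&\Theta\\ \Theta^\top&0\end{pmatrix}\in\mathcal S(2d,2r).
\]
When it requests a unit vector $(z,z')$, play $x=z/|z|$ and $x'=z'/|z'|$, using any unit vector for a zero block. With $\omega=2|z||z'|\le1$, return $\omega y$ plus independent $\mathcal N(0,1-\omega^2)$ noise. This simulates the eigenvector problem exactly. Put $p=x^\top\Theta x'$. Whatever the sign of $p$, we have $\|\Theta\|-p\le2(\|\Theta\|-\omega p)$. The actual regret is thus at most twice the simulated regret. \qed

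\section{Proof of additional lemmas}\label{sec:additional}
\subsection{Proof of Lemma~\ref{lem:pilot}}
Accuracy means that $\pm(\Theta-\hT)\preceq K/10$. Hence
\[
\Theta\preceq(\hat\lambda+\Delta)I-\tfrac9{10}K\preceq(\hat\lambda+\Delta/10)I.
\]
A unit leading eigenvector $x$ of $\hT$ has $x^\top Kx=\Delta$, so $\lambda_1\ge\hat\lambda-\Delta/10$. The rest of (\ref{eq:metric}) follows from $A+\Delta I=K+(\lambda_1-\hat\lambda)I-(\Theta-\hT)$ and $\Delta I\preceq K$.

Since $|a+b|^2\ge2$, we have $q^\top Aq\le a^\top Aa+b^\top Ab$. One coordinate therefore costs at most
\[
2n(a^\top Aa+b^\top Ab)\le\frac{10}{s^2}\big(|v|^2u^\top Au+|u|^2v^\top Av\big)+8.
\]
By (\ref{eq:metric}), $u^\top Au\le6/5$ and $v^\top Av\le6|z|^2/5$. Also $|u|^2\le1/\Delta$ and $|v|^2\le|z|^2/\Delta$. Sum over the $d$ coordinates and use $\Delta s^2\le10$. Replacing $z$ by $Bz$ does not increase its norm. \qed

\subsection{Proof of Lemma~\ref{lem:escape}}
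There are at most $H$ products, each with a vector of norm below one. Lemma~\ref{lem:pilot} gives (\ref{eq:cost}).

For the analysis, continue (\ref{eq:rec}) to time $H$ with fresh noise after any escape. Then $\langle z_j,v_i\rangle$ is centered Gaussian with variance $s^2\sum_{p=0}^{j-1}(1+\nu_i)^{2p}$. For $\nu_i\le0$, this variance is at most $s^2\min\{H,1/|\nu_i|\}$. Since $dH\le T^2$, with probability at least $1-2T^{-8}$,
\[
\langle z_j,v_i\rangle^2\le20\ell s^2\min\{H,1/|\nu_i|\}\qquad\text{for all }j\le H\text{ and all }i\text{ with }\nu_i\le0.
\]
On this event, for every $j\le H$,
\[
\sum_{\nu_i\le0}\langle z_j,v_i\rangle^2\le20\ell s^2\Big(kH+\frac d\gamma\Big)\le\frac14,\qquad
\sum_{i\le k,\ \nu_i<0}|\nu_i|\langle z_j,v_i\rangle^2\le20\ell s^2k\le\frac1H\le\nu.
\]
Dividing by $|z_j|^2\ge1$ at the escape time gives the two inequalities in (ii). The first of them implies $\nu_1>0$.

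If $\nu_1\ge\nu$, the standard deviation of $\langle z_H,v_1\rangle$ is at least $s(1+\nu)^{H-1}\ge T^{-2}\cdot T^9$. So $|z_H|<1$ has probability at most $T^{-7}$, which proves (i). \qed

\subsection{Proof of Lemma~\ref{lem:refine}}
There are at most $2(d+1)$ calls of $\Esc$. The standard bound for Gaussian matrices \cite[Corollary~5.35]{Ver} gives $\|G\|\le2\sqrt d+\sqrt{12\ell}$ with probability at least $1-2T^{-6}$. We assume this bound and the conclusions of Lemma~\ref{lem:escape} for all calls.

With $k=d$, part (ii) of that lemma gives $z^\top Nz\ge-\nu_0$ after an escape. Hence $|z^\top QRQz|\ge\nu_0$, and $q=Qz/|Qz|$ satisfies $|q^\top Rq|\ge\nu_0$. The vectors $q$ so obtained are orthonormal, and $R$ has rank at most $2r$. Therefore
\[
\nu_0^2\dim\mathcal W\le\|R\|_{\rm F}^2\le r/50.
\]
So there are $O(r)$ calls and $O(r)$ final products. The regret bound follows from (\ref{eq:cost}) and Lemma~\ref{lem:pilot}.

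At termination, part (i) gives $\|QRQ\|\le3\nu_0$. Also $\|Y-RQ^\perp\|\le\nu_0$. Since $R=RQ^\perp+Q^\perp RQ+QRQ$, we get $\|\tilde R-R\|\le5\nu_0$. The matrix $K^{-1/2}\Theta K^{-1/2}$ has rank at most $r$, so truncation at most doubles this error. By (\ref{eq:metric}),
\[
\pm(\Theta-\hT')\preceq K/100\preceq(A+\Delta'I)/40.
\]
It follows that $\hT'\preceq(\lambda_1+\Delta'/40)I$. Testing on a leading eigenvector of $\Theta$ then gives $|\hat\lambda'-\lambda_1|\le\Delta'/40$. Hence
\[
K'=A+\Delta'I+(\hat\lambda'-\lambda_1)I+(\Theta-\hT')\succeq\tfrac{19}{20}(A+\Delta'I).
\]
Thus $\pm(\Theta-\hT')\preceq K'/38$, and the new pilot is accurate. \qed

\subsection{Proof of Lemma~\ref{lem:info}}
Write $P=OP_0O^\top$, where $P_0$ is fixed and $O$ has the Haar law $\pi$ on $SO(m)$. In the Frobenius metric, this group has Ricci curvature $\rho=(m-2)/4$. The Bakry--\'Emery criterion and Herbst's argument \cite[Section~4.4]{AGZ} give
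\[
\int f\log f\,d\pi\le\frac1{2\rho}\int|\nabla\log f|^2f\,d\pi,\qquad
\log\int e^{\theta(F-\int F d\pi)}d\pi\le\frac{\theta^2L^2}{2\rho},
\]
for every smooth positive density $f$, every $L$-Lipschitz function $F$ and every $\theta\in\RR$. By the variational formula for entropy, the second inequality implies
\begin{equation}\label{eq:transport}
\Big|\int Ff\,d\pi-\int F\,d\pi\Big|\le L\Big(\frac2\rho\int f\log f\,d\pi\Big)^{1/2}.
\end{equation}

Let $\Omega$ be skew-symmetric with $\|\Omega\|_{\rm F}=1$. The derivative of $P$ in the direction $\Omega O$ is $P^\perp\Omega P-P\Omega P^\perp$, and each of the two terms has Frobenius norm at most $1/\sqrt2$. Consequently,
\[
|\nabla(z_t^\top Pz_t')|^2\le\tfrac12\big(|P^\perp z_t|+|P^\perp z_t'|\big)^2\le2s_t,\qquad|\nabla\tr(\Pi P)|\le\sqrt{2k}.
\]
Let $f$ be the posterior density of $O$ given $g$ and the data. It is proportional to $\exp\{-\frac12\sum_t(y_t-\Delta z_t^\top Pz_t'-h_t)^2\}$. At the true $O$,
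\[
\nabla\log f=\Delta\sum_{t=1}^T\xi_t\nabla(z_t^\top Pz_t').
\]
Given $O$ and $g$, the summands are martingale differences. Thus $\EE|\nabla\log f|^2\le2\Delta^2S$, and so $\EE\int f\log f\,d\pi\le\Delta^2S/\rho$.

Now fix $g$ and the data, and apply (\ref{eq:transport}) to $F=\tr(\Pi P)$, whose Haar mean is $(k/m)\tr\Pi$. Taking expectations and using Jensen's inequality bounds the quantity in the lemma by $2\Delta\sqrt{kS}/\rho=8\Delta\sqrt{kS}/(m-2)$. \qed

\begin{thebibliography}{99}
\bibitem{AL} Z. Allen-Zhu and Y. Li. First efficient convergence for streaming $k$-PCA: a global, gap-free, and near-optimal rate. \emph{FOCS}, 2017.
\bibitem{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.
\bibitem{Aras} E. Aras, K.-Y. Lee, A. Pananjady and T. A. Courtade. A family of Bayesian Cram\'er--Rao bounds, and inequalities for log-concave priors. \emph{ISIT}, 2019.
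\bibitem{BOS} M. Blanchard, D. Ostrovskii and A. Saha. Bandit PCA with minimax optimal regret. arXiv:2607.10936, 2026.
\bibitem{HP} M. Hardt and E. Price. The noisy power method: a meta algorithm with applications. \emph{NeurIPS}, 2014.
\bibitem{Huang} B. Huang, K. Huang, S. M. Kakade, J. D. Lee, Q. Lei, R. Wang and J. Yang. Optimal gradient-based algorithms for non-concave bandit optimization. \emph{NeurIPS}, 2021.
\bibitem{Jang} K. Jang, K.-S. Jun, S.-Y. Yun and W. Kang. Improved regret bounds of bilinear bandits using action space analysis. \emph{ICML}, 2021.
\bibitem{Jun} K.-S. Jun, R. Willett, S. Wright and R. Nowak. Bilinear bandits with low-rank structure. \emph{ICML}, 2019.
\bibitem{Kny} A. V. Knyazev and K. Neymeyr. A geometric theory for preconditioned inverse iteration III. \emph{Linear Algebra Appl.}, 358:95--114, 2003.
\bibitem{KN} W. Kot\l owski and G. Neu. Bandit principal component analysis. \emph{COLT}, 2019.
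\bibitem{LH} T. Lattimore and B. Hao. Bandit phase retrieval. \emph{NeurIPS}, 2021.
\bibitem{Raj} N. Rajaraman. The price of hidden curvature: an $\tilde\Omega(d^{5/4}\sqrt T)$ lower bound for bandit convex optimization. Preprint, 2026. Cited from memory and not used in the proofs.
\bibitem{RT} P. Rusmevichientong and J. N. Tsitsiklis. Linearly parameterized bandits. \emph{Math. Oper. Res.}, 35:395--411, 2010.
\bibitem{Ver} R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. arXiv:1011.3027, 2010.
\bibitem{Xia} D. Xia. Confidence region of singular subspaces for low-rank matrix regression. arXiv:1805.09871, 2018.
\end{thebibliography}
\end{document}
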